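\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{observation}{Observation}

\begin{document}

\title{An Entropy-Sensitive Algorithm for the Planar Two-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The planar two-center problem asks for two congruent disks of minimum radius that together cover a given set $S$ of $n$ points. Wang [SoCG'20] solved it in $O(n\log^2 n)$ deterministic time, and Cho, Oh, Wang, and Xue [SoCG'24] reached $O(n\log n)$, which is optimal in the worst case. We give a deterministic algorithm that runs in $O(n(1+\calH))$ time, where $\calH\le\log n$ is an entropy that measures how quickly the points of $S$ become redundant. In particular, the time is $O(n\log m)$, where $m$ is the size of a smallest subset of $S$ with the same optimal radius, and the expected time is $O(n)$ for random points in a convex region. We also prove an $\Omega(n\log m)$ lower bound for algebraic computation trees. Thus the running time is optimal as a function of $n$ and $m$, and as a function of $n$ and $\calH$.
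\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the planar two-center problem. Its input is a set $S$ of $n$ points in the plane, and its output is two congruent disks, as small as possible, that together cover $S$.

One smallest covering disk can be found in linear time~\cite{Megiddo}. For two disks, the early algorithms needed roughly quadratic time~\cite{AS,HS}, until Sharir~\cite{Sharir} obtained $O(n\log^9 n)$. Eppstein~\cite{Eppstein} lowered this to $O(n\log^2 n)$ expected time and proved an $\Omega(n\log n)$ lower bound. The deterministic bound was improved to $O(n\log^2n\log^2\log n)$ by Chan~\cite{Chan99} and to $O(n\log^2 n)$ by Wang~\cite{Wang}. Choi and Ahn~\cite{CA} gave $O(n\log n)$ time algorithms for nearby centers and for points in convex position. Finally, Cho, Oh, Wang, and Xue~\cite{COWX} solved the general problem in $O(n\log n)$ deterministic time.

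The worst case is therefore settled. The same was once true of planar convex hulls, whose $O(n\log n)$ bound was later refined to an output-sensitive bound~\cite{Chan96,KS} and then to an entropy bound~\cite{ABC}. In this paper, we obtain both kinds of refinement for the two-center problem. We are not aware of an earlier bound of either kind.

The output has constant size, so we measure the evidence for its optimality instead. By a {\em pair} we mean two closed disks, and the {\em radius} of a pair is the larger of the two radii. Let $r(Q)$ be the minimum radius of a pair covering a set $Q$, and let $r^*=r(S)$. A {\em certificate} is a subset $C\subseteq S$ with $r(C)=r^*$, and $m$ denotes the minimum size of a certificate. For example, if the two optimal centers are more than $4r^*$ apart, then $m\le 4$: take at most three points that determine one disk and any point of the other. In general $m$ is unbounded.

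A subset that is too small to be a certificate may still make most points redundant. We say that $C\subseteq S$ {\em forces} a point $x$ if every pair of radius less than $r^*$ that covers $C$ also covers $x$. Given an ordering of $S$, let $d(p)$ be the length of the shortest nonempty prefix that forces $p$. The {\em entropy} of $S$ is
\[
\calH=\min_{\text{orderings of }S}\ \frac1n\sum_{p\in S}\log d(p).
\]
A certificate forces every point vacuously. Placing one first gives $\calH\le\log m\le\log n$.

Our main result is a deterministic algorithm of $O(n(1+\calH))$ time, which needs no knowledge of $\calH$ or $m$ (Theorem~\ref{theo:main}). It is never asymptotically slower than the algorithm of~\cite{COWX}, which it calls on the points that it cannot discard, and it is faster whenever $\calH=o(\log n)$. It takes $O(n\log m)$ time on every input, and $O(n)$ expected time on random points in a convex region (Theorem~\ref{theo:random}). We also show that $\Omega(n\log m)$ time is necessary, even for points on a circle (Theorem~\ref{theo:lower}). This lower bound concerns the hardest input for each value of the parameter. We do not prove instance optimality in the stronger sense of~\cite{ABC}, and we leave that question open.

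Related problems include the discrete version, in which the centers must be input points~\cite{ASW}, and the version with outliers~\cite{AP}. Blank et al.~\cite{Blank} study the fine-grained complexity of the problem with more centers or in higher dimensions.

\subsection{Our Techniques}

We borrow the general plan of Afshani, Barbay, and Chan~\cite{ABC}: refine a partition of the input at a doubly exponential rate, and discard the cells that are provably redundant. For convex hulls, redundancy can be tested by linear programming. The two-center problem is not of LP-type, and three difficulties arise.

First, the reason for discarding a cell may be a large subset of $S$, and we must find such a subset quickly whenever a small one exists. Clarkson's method~\cite{Clarkson} and its deterministic form by Chazelle and Matou\v{s}ek~\cite{CM} recurse on subsets of the input. This does not work directly here, because a subset may have a much larger certificate than $S$ has. We keep their recursion but change its goal. Each call returns a short list of pairs such that every point is missed by only a small fraction of the list.

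Second, forcing depends on the unknown value $r^*$. We give each cell a key, which is a radius below which the cell is known to be redundant, and we always refine a cell of smallest key.

Third, forcing says nothing about pairs of radius exactly $r^*$, so knowing $r^*$ does not immediately give the disks. We show that any such pair that misses a forced point contains one of a few special disks. This lets the decision algorithm handle ties without a general position assumption.

\paragraph{Outline.}
Section~\ref{sec:pre} develops the geometry of forced points and sets up the partition tree. Sections~\ref{sec:decision} and~\ref{sec:opt} solve the decision problem and the optimization problem. Section~\ref{sec:random} treats random points. Section~\ref{sec:search} proves a lemma on which both algorithms rely, and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}
\label{sec:pre}

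Logarithms are binary. The input may contain repeated points, and disks of radius zero are allowed. We assume that $S$ has at least three distinct points, so that $r^*>0$; the other case is recognized and solved in $O(n)$ time.

We use the real RAM, in which roots of polynomials of constant degree can be computed and compared in constant time. Consider a condition on $O(1)$ real variables given by $s$ polynomial inequalities of constant degree. In $s^{O(1)}$ time one can find a solution or report that none exists, and one can minimize a variable when the minimum is attained~\cite{BPR}.

For a nonempty finite set $Q$, let $D(Q)$ be its smallest enclosing disk and $\tau(Q)$ the radius of that disk. The disk is unique, and $D(Q)=D(B)$ for some $B\subseteq Q$ with $|B|\le3$. We call such a set $B$ a {\em basis} of $Q$. The basis of the empty set is empty. We use the following result as a black box.

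\begin{lemma}{\em \cite{COWX}}\label{lem:cho}
For a set $Q$ of $s$ points, $r(Q)$ and an optimal pair can be computed in $O(s\log s)$ deterministic time.
\end{lemma}

\subsection{Circular Hulls and Forced Points}

Let $Q$ be a nonempty finite set with $\tau(Q)<r^*$. Its {\em circular hull} $\alpha(Q)$ is the intersection of all disks of radius $r^*$ that contain $Q$. If all points of $Q$ coincide, then $\alpha(Q)$ is that point. Otherwise, $\alpha(Q)$ is an intersection of disks of radius $r^*$, each with two distinct points of $Q$ on its boundary~\cite{EKS,HS,Wang}.

\begin{observation}\label{obs:shrink}
If $\tau(Q)<r^*$, then the following are equivalent for a point $x$:
(a) $x\notin\alpha(Q)$;
(b) some disk of radius at most $r^*$ covers $Q$ and misses $x$;
(c) some disk of radius less than $r^*$ covers $Q$ and misses $x$.
\end{observation}
\begin{proof}
A disk as in (b) can be enlarged to radius $r^*$ by scaling it about its point nearest to $x$. It still misses $x$, so (b) implies (a). Given (a), take a disk of radius $r^*$ that covers $Q$ and misses $x$, and move its center and radius linearly toward those of $D(Q)$. Every intermediate disk covers $Q$ by the triangle inequality, and after a sufficiently small move the disk still misses $x$. This gives (c), which implies (b). \qed
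\end{proof}

For $C\subseteq S$, let $F(C)$ be the set of points of the plane forced by $C$. Let $\Gamma(C)$ consist of all circles of radius $r^*$ through two distinct points of $C$, together with the points of $C$ regarded as circles of radius zero. Thus $|\Gamma(C)|=O(|C|^2)$.

\begin{lemma}\label{lem:force}
Let $C\subseteq S$.
\begin{enumerate}
\item If two points have the same position (inside, on, or outside) with respect to every circle of $\Gamma(C)$, then either both or neither belong to $F(C)$.
\item If a pair of radius less than $r^*$ covers $C$, then every point of $F(C)\setminus C$ lies in the interior of one of its disks.
\item If a pair of radius at most $r^*$ covers $C$ and misses a point of $F(C)$, then one of its disks is $D(B)$ for some $B\subseteq C$ with $|B|\le 3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Observation~\ref{obs:shrink}, $x\notin F(C)$ if and only if $C$ can be split into two parts such that each nonempty part $Q$ has $\tau(Q)<r^*$ and $x\notin\alpha(Q)$. Membership in any such hull is determined by the positions of $x$ with respect to $\Gamma(C)$. This proves (1).

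For (2), suppose that $x\notin C$ lies in the interior of neither disk. If $x$ is on the boundary of a disk $D$ of the pair, replace $D$ by a slightly larger disk that is internally tangent to it at $x$. The new disk has $C\cap D$ in its interior, so we can decrease its radius a little to exclude $x$. We obtain a pair of radius less than $r^*$ that covers $C$ and misses $x$. Hence $x\notin F(C)$.

For (3), let $(D_1,D_2)$ be the pair and $x$ the missed point. If each of $C\cap D_1$ and $C\cap D_2$ were empty or had $\tau<r^*$, then Observation~\ref{obs:shrink} would show that $x$ is not forced. So $\tau(C\cap D_i)=r^*$ for some $i$, and $D_i=D(C\cap D_i)$ by uniqueness. Take $B$ to be a basis of $C\cap D_i$. \qed
\end{proof}

\subsection{The Partition Tree}

\begin{lemma}\label{lem:partition}
Let $\rho\ge2$ be an integer and $X$ a list of at least $\rho^2$ points. In $O(|X|\log\rho)$ time we can split $X$ into at most $\rho$ classes, each of size between $|X|/\rho$ and $4|X|/\rho$, and enclose each class in a compact semialgebraic set of constant complexity, called its {\em cell}. For any circle, we can then find in $O(\rho)$ time $O(\rho^{3/4})$ cells, said to be {\em crossed}, such that every other cell lies entirely inside, entirely on, or entirely outside the circle.
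\end{lemma}
\begin{proof}
We use Matou\v{s}ek's partition theorem~\cite{Matousek}. Given $N$ points in $\R^d$ and an integer $s$ with $\sqrt N\le s<N$, it constructs in $O(N\log(2N/s))$ time a partition into classes of size in $[s,2s)$. Each class is enclosed in a relatively open simplex, and any hyperplane meets but does not contain $O((N/s)^{1-1/d})$ of these simplices.

Apply it with $s=\lceil |X|/\rho\rceil$, after mapping the $i$th point $(x,y)$ to $(x,y,x^2+y^2,i)\in\R^4$. The last coordinate only makes the images distinct, and a circle corresponds to a hyperplane whose equation does not involve it. Move each facet of each simplex inward until it touches the class, and intersect the result with the bounding box of the class. This gives a compact polytope inside the simplex. The cell consists of all $(x,y)$ such that $(x,y,x^2+y^2,w)$ is in this polytope for some $w$. \qed
\end{proof}

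Fix a sufficiently large integer constant $\rho_1$ and a sufficiently small constant $\gamma>0$. Set $\rho_{j+1}=\rho_j^2$, and let $L$ be the largest index with $\rho_L\le n^\gamma$. Then $\log n=O(\log\rho_L)$. We assume that $n$ exceeds a suitable constant, as otherwise Lemma~\ref{lem:cho} suffices.

Our algorithms grow a tree in which each node $v$ holds a subset $S_v$ of $S$. The root has level $0$ and holds $S$. To {\em expand} a node $v$ of level $j-1<L$, we apply Lemma~\ref{lem:partition} to $S_v$ twice.
\begin{itemize}
\item With parameter $\rho_j$, the classes become the children of $v$. Each child $u$ has level $j$, and we write $R_u$ for its cell.
\item With parameter $\rho_j^{44}$, the classes form the {\em fine partition} of $v$, which is used only in Section~\ref{sec:search}.
\end{itemize}
To expand a node $v$ of level $L$, we spend $|S_v|\lceil\log n\rceil$ steps and then add $S_v$ to a set $W$, which is initially empty. These steps pay in advance for applying Lemma~\ref{lem:cho} to $W$.

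Expanding the root takes $O(n)$ time, and expanding a node $v$ of level $j\ge1$ takes $O(|S_v|\log\rho_j)$ time. Level $j\geq 1$ has at most $\rho_1\cdots\rho_j\le\rho_j^2$ nodes, each with at least $n/\rho_j^2$ points. In particular, the size requirement of Lemma~\ref{lem:partition} always holds for small $\gamma$.

A {\em leaf} is a node that has been created but not expanded. Let $X_j$ be the union of $S_v$ over the expanded nodes $v$ of level $j-1$. Every point of $S$ is in $X_j$ or in a leaf of level less than $j$.

For the analysis, fix an ordering that attains $\calH$, and let $C_j$ consist of its first $\lfloor\rho_j^{1/10}\rfloor$ points. A node $v$ of level $j\ge1$ is {\em trivial} if all points of $S_v$ coincide; we test this when $v$ is created. A nontrivial node is {\em good} if $R_v\subseteq F(C_j)\setminus C_j$, and {\em bad} otherwise. The algorithms do not know which nodes are good.

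\begin{lemma}\label{lem:bad}
Expanding the root and any collection of bad nodes takes $O(n(1+\calH))$ time.
\end{lemma}
\begin{proof}
The $O(\rho_j^{1/5})$ circles of $\Gamma(C_j)$ cross $O(\rho_j^{1/5+3/4})$ children of any node of level $j-1$. Hence the crossed nodes of level $j$ hold $O(n\rho_j^{-1/20})$ points in total.

Let $v$ be a bad node of level $j$ that is not crossed. Its cell has two distinct points and is not crossed by the circles of radius zero, so it avoids $C_j$. Since $v$ is bad, Lemma~\ref{lem:force}(1) shows that $R_v$ is disjoint from $F(C_j)$. Thus every $p\in S_v$ has $d(p)>\rho_j^{1/10}$.

The numbers $\log\rho_j$ grow geometrically, so up to a constant factor the total time is at most
\[
n+\sum_{j\ge1}\frac{n\log\rho_j}{\rho_j^{1/20}}
+\sum_{p\in S}\ \sum_{j:\,\rho_j<d(p)^{10}}\log\rho_j
=O\Big(n+\sum_{p\in S}\log d(p)\Big).
\]
This is $O(n(1+\calH))$. \qed
\end{proof}

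\section{The Decision Problem}
\label{sec:decision}

Given $r$, we want to find a pair of radius at most $r$ that covers $S$, or to report that $r<r^*$. We will only need a time bound for $r\le r^*$.

Both this section and the next rely on one search procedure. An {\em oracle} is an algorithm that takes a set $Y\subseteq S$ and, in $|Y|^{O(1)}$ time, either {\em rejects} $Y$ or returns between one and three pairs, each covering $Y$. A {\em trial} is a set $Y$ that is not rejected, together with the pairs returned for it. A trial {\em misses} a point if at least one of its pairs does not cover that point. The following lemma is proved in Section~\ref{sec:search}.

\begin{lemma}\label{lem:search}
Suppose we are given an oracle, a level $j\in[1,L]$ with $X_j\ne\emptyset$, and a set $Y^*\subseteq S$ with $|Y^*|\le n^{190\gamma}$. In $O(n/\rho_j^4+\sqrt n)$ time we can compute either a rejected set, or a list of trials such that every point of $X_j$ is missed by at most a $4/\rho_j$ fraction of the list. Every set $Y$ involved satisfies $Y^*\subseteq Y\subseteq Y^*\cup X_j$ and $|Y\setminus Y^*|\le n^{180\gamma}$. Within the same time, we can determine which pairs of the list cover $X_j$.
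\end{lemma}

We call an application of this lemma a {\em search}. If a search returns a list, then for every $C\subseteq X_j$ with $|C|<\rho_j/4$, some trial of the list misses no point of $C$.

Each of our two algorithms maintains a set $Y^*$ that is initially empty and only grows. Each performs $O(n^{3\gamma})$ searches, and $Y^*$ receives at most one set per search and one point per trivial node. Hence the bound on $|Y^*|$ required by the lemma always holds.

\paragraph{The algorithm.}
We expand the root and process the levels $j=1,\ldots,L$ in order. Every node of level $j$ is either expanded or {\em discarded}, subject to the following invariant.
\begin{quote}
Every pair of radius at most $r$ that covers $Y^*$ covers $S_v$ for all discarded nodes $v$.
\end{quote}
If $v$ is trivial, we add its point to $Y^*$ and discard it. Otherwise, we run a search at level $j$ with the following oracle. Given $Y$, look for a pair $(D_1,D_2)$ of radius at most $r$ that covers $Y$ but not $R_v$. If there is none, reject $Y$. Otherwise return
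\[
(D_1,D_2),\qquad (D_1,D(Y\setminus D_1)),\qquad (D_2,D(Y\setminus D_2)).
\]
If $Y\setminus D_i$ is empty, we use a disk of radius zero inside $D_i$ in place of $D(Y\setminus D_i)$. All three pairs cover $Y$ and have radius at most $r$. There are three outcomes.
\begin{enumerate}
\item The search returns a rejected set $Y$. We add $Y$ to $Y^*$ and discard $v$. This preserves the invariant.
\item Some pair of the list covers $X_j$. We return that pair and stop. It covers $Y^*$, and every point outside $X_j$ lies in a discarded node, so it covers $S$.
\item Otherwise, we expand $v$.
\end{enumerate}
After level $L$, we apply Lemma~\ref{lem:cho} to $Y^*\cup W$. If the resulting pair has radius at most $r$, then it covers $S$ by the invariant, and we return it. Otherwise $r<r^*$.

\begin{lemma}\label{lem:gooddecision}
If $r\le r^*$, then no good node is expanded.
\end{lemma}
\begin{proof}
Let $v$ be a good node of level $j$, and suppose that its search returns a list. Put $X=X_j\cup Y^*$. For every disk $D$ that is the smallest enclosing disk of at most three points of $C_j$, fix a basis $B_D$ of $X\setminus D$. Let $C^+$ be the union of $C_j$ and these bases. Then $|C^+|\le 4\rho_j^{3/10}<\rho_j/4$. So some trial of the list misses no point of $C^+\cap X_j$. Let $Y$ be its set and $(D_1,D_2)$ its first pair.

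The points of $C^+$ outside $X_j$ lie in discarded nodes. By the invariant, all three pairs of the trial therefore cover $C^+$. The pair $(D_1,D_2)$ covers $C_j$ and misses a point of $R_v\subseteq F(C_j)$. By Lemma~\ref{lem:force}(3), we may assume that $D_1$ is one of the disks for which $B_{D_1}$ was defined.

If $X\subseteq D_1$, then the second outcome occurs. Otherwise, the second pair of the trial covers $B_{D_1}$, which is nonempty and disjoint from $D_1$. Hence $E=D(Y\setminus D_1)$ covers $B_{D_1}$. Since $Y\subseteq X$, the radius of $E$ is at most $\tau(X\setminus D_1)=\tau(B_{D_1})$. By uniqueness, $E=D(X\setminus D_1)$. Thus $(D_1,E)$ covers $X_j$, and the second outcome occurs again. \qed
\end{proof}

The searches at level $j$ take $O(\rho_j^2(n/\rho_j^4+\sqrt n))$ time, which sums to $O(n)$ over all levels. The final use of Lemma~\ref{lem:cho} takes $O(n+|W|\log n)$ time, and the second term was paid for by the expansions. Lemmas~\ref{lem:bad} and~\ref{lem:gooddecision} now give the following.

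\begin{theorem}\label{theo:decision}
Given $r$, the algorithm finds a pair of radius at most $r$ that covers $S$, or correctly reports that $r<r^*$. If $r\le r^*$, it takes $O(n(1+\calH))$ time.
\end{theorem}

\section{The Optimization Problem}
\label{sec:opt}

We next describe a process that collects a certificate. It grows a new tree and new sets $Y^*$ and $W$. Each leaf $v$ has a {\em key} $\kappa(v)$, subject to the following invariant.
\begin{quote}
Every pair of radius less than $\kappa(v)$ that covers $Y^*$ covers $S_v$.
\end{quote}
The invariant remains true when $Y^*$ grows. When a trivial leaf is created, we add its point to $Y^*$ and give it the key $\infty$.

\paragraph{Computing a key.}
Let $v$ be a nontrivial leaf of level $j$. A pair {\em exposes} $R_v$ if some point of $R_v$ lies in the interior of neither disk. Given a nonempty set $Y$, the oracle for $v$ returns a pair of minimum radius among those that cover $Y$ and expose $R_v$.

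Such pairs exist: take two large disks that are externally tangent at a point of $R_v$, with a common tangent line containing no other point of $Y$. The minimum is attained. Indeed, both conditions are closed because $R_v$ is compact, and we may assume that both disks meet $Y$, since a disk disjoint from $Y$ can be replaced by a point of $Y$. So this oracle never rejects.

To compute $\kappa(v)$, we run a search at level $j$ and select the trial whose pair has the largest radius. We set $\kappa(v)$ to that radius and add the set of the trial to $Y^*$. A pair of smaller radius that covers this set cannot expose $R_v$, so the invariant holds.

\paragraph{The process.}
We first expand the root. After each expansion, say at level $i$, we compute anew the keys of all nontrivial leaves of levels $i+1,\ldots,L$, in increasing order of level. We then expand a leaf of smallest finite key, breaking ties in favor of the smaller level. The process ends when no leaf has a finite key.

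\begin{lemma}\label{lem:key}
Whenever a leaf is about to be selected, every good leaf $v$ of level $j$ satisfies $\kappa(v)\ge\min\{r^*,\kappa_j\}$, where $\kappa_j$ is the smallest key of a leaf of level less than $j$, or $\infty$ if there is no such leaf.
\end{lemma}
\begin{proof}
Consider the most recent search for $v$. Since that search, no node of level less than $j$ has been expanded. So $X_j$, the leaves of level less than $j$, and their keys are unchanged. Those keys had already been computed when the search began.

As $|C_j|<\rho_j/4$, the list contains a pair $\pi$ that covers $C_j\cap X_j$. Suppose that its radius is less than $\min\{r^*,\kappa_j\}$. Because $\pi$ covers $Y^*$ as it was at the start of the search, it covers every leaf of level less than $j$. Hence $\pi$ covers all of $C_j$. Since $R_v\subseteq F(C_j)\setminus C_j$, Lemma~\ref{lem:force}(2) shows that $\pi$ does not expose $R_v$, contrary to the definition of the oracle. So the radius of $\pi$, and hence $\kappa(v)$, is at least $\min\{r^*,\kappa_j\}$. \qed
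\end{proof}

\begin{lemma}\label{lem:collect}
After $O(n(1+\calH))$ steps of the process, and at all later times, $r(Y^*\cup W)=r^*$.
\end{lemma}
\begin{proof}
Consider the first selection at which all keys are at least $r^*$, counting the end of the process as a selection. At that moment, a pair of radius less than $r^*$ covering $Y^*\cup W$ would cover every leaf, and hence $S$. So $r(Y^*\cup W)=r^*$. This persists because both sets only grow.

Let $v$ be a leaf of level $j$ that is selected before that moment. Then $\kappa(v)<r^*$, and the rule for ties gives $\kappa(v)<\kappa_j$. By Lemma~\ref{lem:key}, $v$ is bad. Thus the expansions up to that moment take $O(n(1+\calH))$ time by Lemma~\ref{lem:bad}.

There are at most $2\rho_j$ nodes of level less than $j$, so the keys of level $j$ are computed at most $2\rho_j$ times. This requires at most $2\rho_j^3$ searches. All searches together take
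\[
\sum_{j=1}^{L}O\big(\rho_j^3(n/\rho_j^4+\sqrt n)\big)=O(n)
\]
time. Selecting leaves by scanning all keys takes $O(\rho_L^4)=O(n)$ time in total. \qed
\end{proof}

\begin{theorem}\label{theo:main}
The planar two-center problem can be solved in $O(n(1+\calH))$ deterministic time.
\end{theorem}
\begin{proof}
For $T=n,2n,4n,\ldots$, do the following.
\begin{enumerate}
\item Run the process above from the beginning for at most $T$ steps.
\item Compute $r=r(Y^*\cup W)$ by Lemma~\ref{lem:cho}.
\item Run the decision algorithm on $r$ for at most $T$ steps. If it returns a pair, stop.
\end{enumerate}
We have $|W|\log n\le T$, so a round takes $O(T)$ time. Always $r\le r^*$, so a returned pair is optimal, and enlarging its smaller disk makes the two disks congruent. Once $T$ exceeds a suitable constant multiple of $n(1+\calH)$, Lemma~\ref{lem:collect} gives $r=r^*$, and Theorem~\ref{theo:decision} shows that a pair is returned. The costs of the rounds form a geometric series. \qed
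\end{proof}

\begin{corollary}\label{coro:m}
The planar two-center problem can be solved in $O(n\log m)$ deterministic time, where $m$ is the size of a smallest certificate.
\end{corollary}

\section{The Case of Random Points}
\label{sec:random}

Here we bound the entropy directly, without estimating $m$.

\begin{theorem}\label{theo:random}
Let $K$ be a fixed compact convex region with nonempty interior. Suppose that the points of $S$ are drawn independently from a fixed density on $K$ that lies between two positive constants. Then the expected value of $\calH$ is $O(1)$, and the algorithm of Theorem~\ref{theo:main} takes $O(n)$ expected time.
\end{theorem}
\begin{proof}
Scale $K$ to have diameter one, so that $r^*\le1$. Order the points as they are drawn. For $1\le s\le n$, put $\lambda=s^{-1/5}$ and consider a square grid of side length $\lambda^2/32$. There are $O(s^{4/5})$ squares contained in $K$, each of probability $\Omega(s^{-4/5})$. Hence, except with probability $O(s^{4/5})e^{-\Omega(s^{1/5})}=O(\lambda)$, each of them contains one of the first $s$ points.

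In that event, we claim that the first $s$ points force every $x\in K$ at distance more than $\lambda$ from the boundary of $K$. Suppose that $x$ is missed by two disks with centers $c_1,c_2$ and radii $r_1,r_2\le1$. Choose a unit vector $w$ with $w\cdot(c_i-x)\le0$ for both $i$, and let $y=x+\lambda w/2$. Then
\[
|y-c_i|-r_i>\sqrt{r_i^2+\lambda^2/4}-r_i\ge\sqrt{1+\lambda^2/4}-1\ge\lambda^2/12.
\]
So the grid square containing $y$ is disjoint from both disks. This square is within distance $\lambda$ of $x$ and therefore lies in $K$. The two disks thus miss one of the first $s$ points, which proves the claim.

A random point is within distance $\lambda$ of the boundary with probability $O(\lambda)$. Consequently $\Pr[d(p)>s]=O(s^{-1/5})$ for every input point $p$, and the expectation of $\log d(p)$ is $O(\sum_{s\ge1}s^{-6/5})=O(1)$. \qed
\end{proof}

\section{Finding Trials That Rarely Miss a Point}
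\label{sec:search}

This section proves Lemma~\ref{lem:search}. We describe a recursive procedure $\textsc{Trials}(X,Y,t)$, where $t\ge\rho_1$. If the oracle ever rejects a set, the whole search stops and returns that set. Otherwise, the procedure returns exactly $t^3$ trials, possibly with repetitions, such that
\begin{quote}
$(*)$\quad the set of each trial lies between $Y$ and $Y\cup X$, and every point of $X$ is missed by at most a $4/t$ fraction of the trials.
\end{quote}
The initial call is $\textsc{Trials}(X_j,Y^*,\rho_j)$.

\subsection{The Procedure}

If $|X|<t^{88}$, we call the oracle on $Y\cup X$ and return $t^3$ copies of the resulting trial. This case does not apply to the initial call when $\gamma$ is small.

Otherwise, we need $X$ to be a union of at most $t$ {\em blocks}, each partitioned by Lemma~\ref{lem:partition} with parameter $t^{44}$. In the initial call, the blocks are the expanded nodes of level $j-1$, whose fine partitions are already available. In any other call, $X$ is a single block, which we partition in $O(|X|\log t)$ time. Let $Y'$ consist of $Y$ and one point from each class.

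\begin{observation}\label{obs:net}
A pair that covers $Y'$ misses $O(|X|/t^{11})$ points of $X$, and these points can be listed in $O(|X|/t^{11}+t^{45})$ time.
\end{observation}
\begin{proof}
If a class is crossed by neither circle of the pair, then it is covered, because its point in $Y'$ is covered. The two circles cross $O(t^{33})$ classes of each block, and each class holds an $O(t^{-44})$ fraction of its block. We scan the crossed classes. \qed
\end{proof}

Starting with $V=\emptyset$, we perform $t$ rounds. In each round, we call $\textsc{Trials}(V,Y',2t)$ and then append to $V$ all points of $X$ that are missed by a returned trial. The rounds produce at most $24t^4$ pairs. By Observation~\ref{obs:net}, at all times
\[
|V|=O(|X|/t^7),\qquad\text{and hence}\qquad |V|\le|X|/t^6,
\]
provided that $\rho_1$ is large enough. In particular, the recursion terminates.

Concatenate the $t$ lists, which all have the same length. Consider a point $p\in X$ and the first round, if any, in which a trial misses it. That round accounts for a $1/t$ fraction of the concatenation. In all later rounds $p\in V$, so by induction at most a $2/t$ fraction of their trials miss $p$. Thus at most a $3/t$ fraction of the concatenation misses $p$.

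It remains to shorten the concatenation from $8t^4$ trials to $t^3$. The set of trials that miss a point is determined by its position in an arrangement of $O(t^4)$ circles. So there are $O(t^8)$ such sets, and they can be listed in $t^{O(1)}$ time. Suppose we draw $t^3$ trials independently and uniformly from the concatenation. By Hoeffding's inequality, the share of a fixed set among the drawn trials exceeds its share in the concatenation by more than $1/t$ with probability at most $e^{-2t}$. For large $t$, these probabilities sum to less than one. The method of pessimistic estimators~\cite{Raghavan} finds a choice with no such excess in $t^{O(1)}$ deterministic time. The chosen trials satisfy $(*)$, and we return them.

\subsection{The Running Time}

Let $t=\rho_j$. The calls at depth $i$ have parameter $t_i=2^it$. Put $P_0=1$ and $P_i=t_0t_1\cdots t_{i-1}$. There are at most $P_i$ calls at depth $i$, and each has at most $n/P_i^6$ points.

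A call at depth $i\ge1$ exists only if $n/P_{i-1}^6\ge t_{i-1}^{88}$, which implies $P_i\le n^{1/6}$. Thus there are $O(n^{1/6})$ calls. Since $P_i\ge2^{i(i-1)/2}$, the depth is $O(\sqrt{\log n})$. For large $n$, it follows that $t_i\le n^{2\gamma}$ throughout.

Each call adds at most $t_i^{88}$ points to $Y$. Hence every set given to the oracle has at most $n^{180\gamma}$ points outside $Y^*$, as claimed.

Scanning the crossed classes in the initial call takes $O(n/t^7)$ time. Building partitions and scanning crossed classes in all other calls takes
\[
\sum_{i\ge1}O\Big(P_i\cdot\frac{n}{P_i^6}\log t_i\Big)=O(n/t^4)
\]
time. The remaining work of a call, including any use of the oracle, takes $n^{O(\gamma)}$ time. The constant in this exponent does not depend on $\gamma$, so the remaining work totals $O(\sqrt n)$ when $\gamma$ is small enough.

Finally, every returned pair covers the set $Y'$ of the initial call. By Observation~\ref{obs:net}, we can test all of these at most $3t^3$ pairs against $X_j$ in $O(n/t^8+t^{48})$ time. This proves Lemma~\ref{lem:search}.

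\section{The Lower Bound}
\label{sec:lower}

As in Eppstein's lower bound~\cite{Eppstein}, we relate the optimal radius to a maximum gap. To obtain a bound in terms of $m$, we estimate an Euler characteristic. Euler characteristics of spaces of coverings were studied, in a different setting, by Han Wang~\cite{HanWang}.

Let $u_0=(1,0)$, and let $u=(u_1,\ldots,u_N)$ be a sequence of unit vectors. Let $S(u)$ consist of the points $\pm u_0,\ldots,\pm u_N$, and let $g(u)$ be the largest angular gap between consecutive points of $S(u)$.

\begin{lemma}\label{lem:gap}
With $g=g(u)$, we have $r(S(u))=\cos(g/2)$, and $S(u)$ has a certificate with fewer than $4\pi/g$ points.
\end{lemma}
\begin{proof}
Cut the circle at a largest gap and at the opposite gap. Each half spans an angle $\pi-g$, so it is covered by a disk of radius $\cos(g/2)<1$.

Conversely, a disk of radius less than one meets the unit circle in an arc shorter than $\pi$. If two such disks cover $S(u)$, then each contains exactly one of $\pm u_i$ for every $i$. The points in the first disk span an angle $\varphi<\pi$, and the other points are their antipodes. So there is a gap of size $\pi-\varphi\le g$. The two extreme points in the first disk are at distance $2\sin(\varphi/2)\ge2\cos(g/2)$. This proves the formula.

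Now delete antipodal pairs for as long as the largest gap remains $g$. By the formula, which is invariant under rotation, the result is a certificate. Suppose that $s$ antipodal pairs remain. If $s=1$, the claim is clear. Otherwise, any two consecutive gaps sum to more than $g$. Summing over the $2s$ points gives $4\pi>2sg$. \qed
\end{proof}

For an integer $J\ge2$, put $\theta=\pi/(J+1)$ and $\Sigma=\{u: g(u)\le\theta\}$. This is a compact subset of $\R^{2N}$.

\begin{lemma}\label{lem:euler}
If $N$ is sufficiently large and $J\le\sqrt N$, then $|\chi(\Sigma)|\ge J^N/2$.
\end{lemma}
\begin{proof}
Let $x_i\in\R/\pi\mathbb Z$ be the direction of $\pm u_i$, so that $x_0=0$. The image $\Sigma'$ of $\Sigma$ in the torus $(\R/\pi\mathbb Z)^N$ satisfies $\chi(\Sigma)=2^N\chi(\Sigma')$, because the map is a $2^N$-fold covering.

We use the Euler characteristic of piecewise linear sets that counts a relatively open cell of dimension $i$ as $(-1)^i$. It is additive, it agrees with the usual one on compact sets, and it can be computed by summing over the fibers of a piecewise linear map~\cite{Dries}. Let $\ell(x)$ be the number of gaps longer than $\theta$ among $x_0,\ldots,x_N$. The indicator function of $\Sigma'$ is $\sum_{j\ge0}(-1)^j\binom{\ell(x)}{j}$. The term $j=0$ contributes the Euler characteristic of the torus, which is zero. The terms $j>J$ vanish, since $(J+1)\theta=\pi$.

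For $1\le j\le J$, choose a point $x$ and $j$ of its long gaps. These gaps cut the directions into $j$ nonempty blocks. Number the blocks $0,\ldots,j-1$ in cyclic order, starting with the one that contains $x_0$, and lift the directions to $\R$ in this order, keeping $x_0=0$. For a fixed assignment of indices to blocks, the lifts are exactly the solutions of
\[
\begin{array}{ll}
x_b-x_a>\theta &\quad\text{for $a$ in block $i$ and $b$ in block $i+1$, where $0\le i\le j-2$,}\\
x_b+\pi-x_a>\theta &\quad\text{for $a$ in block $j-1$ and $b$ in block $0$.}
\end{array}
\]
This is a bounded open convex polytope in $\R^N$. It is nonempty because $j\theta<\pi$, so its Euler characteristic is $(-1)^N$.

The number $a_j$ of assignments is the number of maps from $\{1,\ldots,N\}$ to $\{0,\ldots,j-1\}$ that take each of the values $1,\ldots,j-1$. The disjoint union of the corresponding polytopes maps to the torus, with exactly $\binom{\ell(x)}{j}$ points above $x$. Therefore
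\[
\chi(\Sigma')=(-1)^N\sum_{j=1}^J(-1)^ja_j.
\]
We have $a_J\ge J^N-J(J-1)^N$ and $a_j\le(J-1)^N$ for $j<J$. Hence
\[
|\chi(\Sigma')|\ge J^N-2J(J-1)^N\ge J^N\big(1-2Je^{-N/J}\big)\ge J^N/2
\]
for large $N$. \qed
\end{proof}

We apply a theorem of Yao~\cite{Yao}. It states that an algebraic computation tree, or an algebraic decision tree of fixed degree, that decides membership in a compact set in $\R^d$ has height at least $c\log\beta-c'd$. Here $\beta$ is any Betti number of the set, and $c,c'>0$ are constants.

\begin{theorem}\label{theo:lower}
There is a constant $m_0$ such that the following holds for all $m_0\le M\le n$. Every algebraic computation tree that, given $n$ points and a number $r$, decides whether $r^*\ge r$ takes $\Omega(n\log M)$ steps on some input that has a certificate of size at most $M$. The input can be chosen on a circle. The same holds for algebraic decision trees of any fixed degree, with constants depending on the degree.
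\end{theorem}
\begin{proof}
Let $N=\lfloor n/2\rfloor-1$ and $J=\min\{\lfloor M/4\rfloor-1,\lfloor\sqrt N\rfloor\}$. Then $\log J=\Theta(\log M)$. We consider the inputs $S(u)$, with one point repeated if $n$ is odd, and $r=\cos(\theta/2)$. By Lemma~\ref{lem:gap}, the answer is yes exactly when $u\in\Sigma$. Moreover, every input with $u\notin\Sigma$ has a certificate of size less than $4\pi/\theta=4(J+1)\le M$.

Let $T$ be the largest number of steps taken on an input $S(u)$ that has a certificate of size at most $M$. Cut the tree off after $T$ steps, and answer yes wherever it is cut. Every input with answer no finishes within $T$ steps, so the truncated tree is still correct on all inputs $S(u)$. After adding $O(N)$ steps to check that each $u_i$ is a unit vector and to form $S(u)$, we have a tree of height $T+O(N)$ that decides membership in $\Sigma$.

By Lemma~\ref{lem:euler}, some Betti number of $\Sigma$ is at least $J^N/(4N+2)$. Yao's theorem gives $T\ge cN\log J-O(N)$, which is $\Omega(n\log M)$ when $m_0$ is large enough. \qed
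\end{proof}

Thus Corollary~\ref{coro:m} is optimal in this model. Since $\calH\le\log m$, the theorem also shows that for every $h$ with $\log m_0\le h\le\log n$, some input with $\calH\le h$ requires $\Omega(nh)$ steps. So the bound of Theorem~\ref{theo:main} is optimal as a function of $n$ and $\calH$.

\end{document}
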